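# Large deviations of central Dirichlet $L$-values: the order of the tail and its constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arguin and Creighton proved a Gaussian upper bound for the number of even primitive characters modulo $q$ with $\log|L(\frac12,\chi)|>V$, where $V\sim\alpha\log\log q$ and $0<\alpha<1$. We determine the order of this number for every modulus and all $0\le\alpha<2$. The lower bound holds for every $\alpha$, and under GRH so does the upper bound. We also prove the analogue of Radziwiłł's conjectured asymptotic, with its exact constant, on average over any window whose length tends to infinity. This is done unconditionally at $\alpha=1$ and under GRH at $\alpha=2$.

## 1. Introduction

Let $q\not\equiv2\pmod 4$ be large. Let $\mathbb P_\chi$ and $\mathbb E_\chi$ refer to a uniformly chosen element of the set $\mathcal F$ of even primitive characters modulo $q$. Put $L=L(\frac12,\chi)$, $Z=\log|L|\in[-\infty,\infty)$, and
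$$\sigma^2=\log\Big(\frac{\varphi(q)}q\log q\Big),\qquad \gamma(v)=\frac{e^{-v^2/\sigma^2}}{\sqrt\pi\,\sigma},\qquad \Psi(V)=\int_V^\infty\gamma(v)\,dv,\qquad \rho_q(V)=\frac{\mathbb P_\chi(Z>V)}{\Psi(V)}.$$
Note that $\sigma^2\le\log\log q$ and $\sigma^2\sim\log\log q$.

### Previous results

For $V\sim\alpha\log\log q$ with $0<\alpha<1$, Arguin and Creighton [AC25, Theorem 1.1] proved
$$\frac{\#\{\chi\in\mathcal F:Z>V\}}{\varphi(q)}\ll\frac{e^{-V^2/\log\log q}}{\sqrt{\log\log q}}.\tag{1.1}$$
In [AC26, §1.2] they give the matching lower bound for prime $q$ and each fixed $\alpha>0$.

For $\log|\zeta(\frac12+it)|$, the upper bound is known for $0<\alpha<2$ [AB], and for all $\alpha>0$ under RH [ABRo]. The lower bound is in [AC26]. Hughes [Hu] gives two-sided bounds for arguments in the $t$-aspect. His variance, like ours, omits the primes dividing the modulus.

All these results hold up to constant factors. Radziwiłł [R, Conjecture 2] conjectured that for $\zeta$ the ratio of the tail to the Gaussian tail tends to the constant in the $2\alpha$-th moment. As far as we know, this is open for every $\alpha>0$, in both aspects. Weighted central limit theorems such as [F, BELP] describe the distribution only at the scale of the standard deviation.

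### New results

**Theorem 1.** Fix $A>0$. For all large $q\not\equiv 2\pmod 4$:

(a) $\rho_q(V)\ll(2-V/\sigma^2)^{-1}$ for $0\le V<2\sigma^2$.

(b) $\rho_q(V)\gg_A1$ for $0\le V\le A\sigma^2$. Moreover, there is $C=C(A)$ such that $\mathbb P_\chi(|Z-V|\le C)\gg_A\gamma(V)$ for all $|V|\le A\sigma^2$.

(c) Under GRH, $\rho_q(V)\ll_A1$ for $0\le V\le A\sigma^2$.

Thus (1.1) holds for $0<\alpha<2$. The theorem also shows that (1.1) is not of the right order when $\varphi(q)/q\to0$.

Define
$$\mathfrak c_1=1,\qquad \mathfrak c_2=\frac1{2\pi^2}\prod_{p\mid q}(1-p^{-2})^{-1}.$$

**Theorem 2.** Let $q\to\infty$, and let $H\to\infty$ arbitrarily slowly, with $H=o(\sigma^2)$.

(a) If $0\le V=o(\sigma^2)$, then $\rho_q(V)\le1+o(1)$.

(b) If $V\sim\sigma^2$, then $\displaystyle\frac1H\int_V^{V+H}\rho_q(v)\,dv=\mathfrak c_1+o(1)$.

(c) Under GRH, if $V\sim2\sigma^2$, then $\displaystyle\frac1H\int_V^{V+H}\rho_q(v)\,dv=\mathfrak c_2+o(1)$.

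We do not prove pointwise convergence of $\rho_q$: oscillation on a bounded scale is not excluded.

Hughes [Hu] reports and uses a proof of GRH announced by Alpöge in November 2026. We have not checked that proof, so we keep GRH as an explicit hypothesis in the two parts (c). Theorem 2(c) also uses the twisted fourth moment of Gao, Wu and Zhao [GWZ]. No other part uses either input.

### Method

The decomposition into blocks of primes comes from Harper [Ha] and Radziwiłł–Soundararajan [RS]. Its combination with twisted moments follows [HRS, ABRa, AB]. Comparing second and fourth moments to get a lower bound follows [AC26].

We add three ingredients:

- a twisted fourth moment inequality for all moduli, whose proof is short because one main term has a favourable sign;
- a polynomial approximation, with small *relative* error, to functions that localise a prime sum to a unit interval;
- a local limit theorem under the weight $|L|^2$ or $|L|^4$.

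## 2. Twisted moments

Let $X(p)$, for $p\nmid q$, be independent and uniform on the unit circle. Put $X(p)=0$ for $p\mid q$, extend $X$ completely multiplicatively, and write $\mathbb P_X,\mathbb E_X$ for this model. Sums and products over ranges of primes omit the primes dividing $q$. A function of the $X(p)$ is also regarded as a function of $\chi$, by substituting $\chi(p)$ for $X(p)$. We write $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(x)e(-x\xi)\,dx$.

A *polynomial of height at most $Q$* is a linear combination of the monomials $X(a/b)=X(a)\overline{X(b)}$ with $a,b\le Q$ and $(ab,q)=1$.

Let $\delta>0$ be a sufficiently small absolute constant. If $T$ has height at most $q^\delta$, then $|T|^2$ is a combination of the $X(h_1/h_2)$ with $h_1,h_2\le q^{2\delta}$ and $(h_1,h_2)=(h_1h_2,q)=1$. Its coefficients are bounded by $\mathbb E_X|T|^2$. Hence an error $O((h_1h_2)^Cq^{-c})$ in a formula twisted by $\chi(h_1/h_2)$ becomes $O(q^{-\delta}\mathbb E_X|T|^2)$ when the twist is $|T|^2$. Below, $h_1,h_2$ always denote such integers.

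Let $\mathbb E^*$ be the average over all $\varphi^*(q)=q^{1-o(1)}$ primitive characters. For $(ab,q)=1$,
$$\mathbb E^*\chi(a/b)=\Delta(a-b),\qquad \Delta(r)=\frac1{\varphi^*(q)}\sum_{d\mid(q,r)}\mu(q/d)\varphi(d).\tag{2.1}$$
Inserting $(1+\chi(-1))/2$ gives $|\mathcal F|=\varphi^*(q)/2+O(1)$ and $\mathbb E_\chi\chi(a/b)\ll|\Delta(a-b)|+|\Delta(a+b)|$. Since $|\Delta(r)|\le|r|/\varphi^*(q)$ for $r\ne0$, every $T$ of height at most $q^\delta$ satisfies
$$\mathbb E_\chi|T|^2=(1+O(q^{-\delta}))\,\mathbb E_X|T|^2.\tag{2.2}$$

### 2.1. A fourth moment inequality

Put $\zeta_X(t)=\prod_{p\le q}(1-X(p)p^{-1/2-it/\log q})^{-1}$.

**Proposition 3.** If $T$ has height at most $q^\delta$, then for every $M\ge2$,
$$\mathbb E_\chi\big[|L|^4|T|^2\big]\ll_M\int_{\mathbb R}\frac{\mathbb E_X\big[|\zeta_X(t)|^4|T|^2\big]}{(1+|t|)^{M}}\,dt+q^{-\delta}\,\mathbb E_X|T|^2 .$$

*Proof.* **Step 1: reduction.** Call $W$ *admissible* if it is smooth, supported in $[-1,1]$, and $W^{(i)}\ll_i1$ uniformly in $q$. Put
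$$D_W=\sum_{n\ge1}\frac{X(n)}{\sqrt n}\,W\Big(\frac{\log n}{\log q}\Big).$$
Fourier inversion and Hölder's inequality give $|D_W|^4\ll_M\int|\zeta_X(t)|^4(1+|t|)^{-M}dt$. So it suffices to bound the left side by $O(1)$ terms $\mathbb E_X[|D_W|^4|T|^2]$, plus the stated error.

For every real $u$, the approximate functional equation [IK, Theorem 5.3] gives
$$L=\sum_n\frac{\chi(n)}{\sqrt n}U(nq^{-1/2-u})+\epsilon_\chi\sum_n\frac{\bar\chi(n)}{\sqrt n}U(nq^{-1/2+u}),\qquad U(x)=\frac1{\Gamma(\frac14)}\int_{\pi x^2}^\infty \frac{e^{-t}}{t^{3/4}}\,dt,$$
with $|\epsilon_\chi|=1$. Fix a small absolute $\eta>0$, and take $\delta$ small in terms of $\eta$. Average over $u$ against a fixed smooth even probability density supported in $[-\eta/2,\eta/2]$. The resulting cutoff has bounded derivatives in the variable $\log n/\log q$, and it is negligible for $n>q^{1/2+3\eta/4}$. A smooth partition of unity gives
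$$|L|\le2|D_{W_0}|+2|D_{W_1}|+O(q^{-1}),$$
where $W_0,W_1$ are real and admissible, with supports in $[-1,\frac12-\frac\eta2]$ and $[\frac12-\eta,\frac12+\eta]$ respectively. By positivity we may replace $\mathbb E_\chi$ by $\mathbb E^*$.

The polynomial $D_{W_0}^2$ has length at most $q^{1-\eta}$ and coefficients $O(q^\varepsilon n^{-1/2})$. Also
$$\sum_{\substack{a\ne b\le Y\\ a\equiv b\ (d)}}(ab)^{-1/2}\ll Y/d.$$
So (2.1) gives
$$\mathbb E^*\big[|D_{W_0}|^4\chi(h_1/h_2)\big]=\mathbb E_X\big[|D_{W_0}|^4X(h_1/h_2)\big]+O\big((h_1h_2)^{3/2}q^{-\eta/2}\big),$$
which settles this term.

**Step 2: main terms for $W_1$.** Write $D=D_{W_1}=\sum f(n)X(n)$, where $f(x)=x^{-1/2}W_1(\log x/\log q)$ for $x>0$ and $f(x)=0$ otherwise. Put $N=q^{1/2}$, and write $\lessapprox$ for an inequality up to a factor $O(q^{C\eta})$ with $C$ absolute. By (2.1),
$$\mathbb E^*\big[|D|^4\chi(h_1/h_2)\big]=\sum_{(n_1n_2,q)=1}f(n_1)f(n_2)\sum_{r\in\mathbb Z}\Delta(r)\,\mathcal N(r).\tag{2.3}$$
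Here $a/b=h_1n_1/(h_2n_2)$ in lowest terms, and
$$\mathcal N(r)=\sum_{\substack{am_1-bm_2=r\\(m_1m_2,q)=1}}f(m_1)f(m_2).$$
Define
$$\mathfrak s(r)=\frac{\#\{x\bmod q:(x(x+r),q)=1\}}q,\qquad I(r)=\frac1a\int f\Big(\frac{r+bx}a\Big)f(x)\,dx.$$

*Claim.* Replacing $\mathcal N(r)$ by $\mathfrak s(r)I(r)$ for all $r\ne0$ changes (2.3) by $\lessapprox N^{-1/3}$.

Assume this for now. The finite Fourier transform of a primitive character has modulus $\sqrt q$ at the reduced residues and vanishes elsewhere. Therefore
$$\Delta(r)\mathfrak s(r)=\mathbb E^*\frac1q\sum_{x\bmod q}\chi(x+r)\bar\chi(x)=\frac1q\sum_{\substack{j\bmod q\\(j,q)=1}}e(jr/q).$$
Since $\hat I(\xi)=\hat f(a\xi)\overline{\hat f(b\xi)}$, Poisson summation gives
$$\sum_{r\in\mathbb Z}\Delta(r)\mathfrak s(r)I(r)=\frac1q\sum_{\substack{j\in\mathbb Z\\(j,q)=1}}\hat f\Big(\frac{aj}q\Big)\overline{\hat f\Big(\frac{bj}q\Big)}=\sum_\pm\mathbb E_X\big[|D^\pm|^2X(a/b)\big],$$
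where $D^\pm=q^{-1/2}\sum_{n\ge1}\hat f(\pm n/q)X(n)$. Also $\Delta(0)\mathcal N(0)=\mathbb E_X[|D|^2X(a/b)]$. So after the replacement, the inner sum in (2.3) equals
$$\mathbb E_X\big[(|D|^2+|D^+|^2+|D^-|^2)X(a/b)\big]-\frac{\varphi(q)}qK(a/b),$$
where
$$K(a/b)=I(0)=\frac1{\sqrt{ab}}\cdot\sqrt{\frac ab}\int f\Big(\frac{ax}b\Big)f(x)\,dx.$$

Both factors of $K$ are positive definite functions on the multiplicative group of positive rationals. The first is the Fourier transform of a product of Poisson kernels. The second is a diagonal matrix coefficient of the unitary dilation action on $L^2(0,\infty)$. Hence $K$ is positive definite. If $DT=\sum_\xi c_\xi X(\xi)$, the total contribution of $K$ is
$$-\frac{\varphi(q)}q\sum_{\xi,\xi'}c_\xi\overline{c_{\xi'}}K(\xi/\xi')\le0.$$
For small $\eta$ we conclude that
$$\mathbb E^*\big[|D|^4|T|^2\big]\le\mathbb E_X\big[(|D|^2+|D^+|^2+|D^-|^2)|D|^2|T|^2\big]+O(q^{-\delta}\mathbb E_X|T|^2).$$

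Now $q^{-1/2}\hat f(\pm n/q)=n^{-1/2}W^\pm(\log n/\log q)$, with
$$W^\pm(u)=\int_0^\infty t^{-1/2}e(\mp t)\,W_1\Big(1-u+\frac{\log t}{\log q}\Big)dt.$$
One integration by parts on $t\ge1$ shows that $W^\pm$ and all its derivatives are bounded. Repeated integration by parts in $\hat f$ shows that the terms $n>q^{3/4}$ are negligible. So $D^\pm=D_W+O(q^{-1})$ for some admissible $W$. The inequality $2|D^\pm D|^2\le|D^\pm|^4+|D|^4$ completes the proof, given the Claim.

**Step 3: proof of the Claim.** We use the classical Poisson–Kloosterman treatment of the determinant equation. Write $h_1n_1=la$ and $h_2n_2=lb$. Then $a,b=(N/l)q^{O(\eta)}$. Only $0<|r|\lessapprox q/l$ matter, and over this range $\sum|\Delta(r)|\lessapprox1/l$.

Fix $l,a,r$. The variable $b$ runs over the multiples of $h_2/(h_2,l)$ that are coprime to $aq$. It suffices to prove
$$\sum_bf(lb/h_2)\big(\mathcal N(r)-\mathfrak s(r)I(r)\big)\lessapprox N^{-5/6}(a,r)^{1/2}.\tag{2.4}$$
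Indeed, multiplying by $|f(n_1)|\lessapprox N^{-1/2}$ and summing over $a,r,l$ then gives $\lessapprox N^{-1/3}\sum_ll^{-2}$.

If $am_1-bm_2=r$, then a prime dividing $(q,r)$ divides $m_1$ exactly when it divides $m_2$. So we can detect $(m_1m_2,q)=1$ by summing $\mu(d_1)\mu(d_2)$ over $d_i\mid(m_i,q)$ with $(d_1,r)=1$. We may also impose $(d_1,d_2)=1$, because a common factor would divide $r$.

Fix $d_1,d_2$ and put $c=ad_1$. The conditions become $d_2\mid m_2$ and $bm_2\equiv-r\pmod c$, where $(bd_2,c)=1$. Put $\Theta_b(x)=f(lb/h_2)f((r+bx)/a)f(x)$. Poisson summation gives
$$\sum_{m_2}\Theta_b(m_2)=\frac1{cd_2}\sum_{j\in\mathbb Z}\hat\Theta_b\Big(\frac j{cd_2}\Big)\,e\Big(-\frac{jr\,\overline{bd_2}}c\Big).\tag{2.5}$$
The terms $j=0$ produce $f(lb/h_2)\mathfrak s(r)I(r)$, since
$$\sum_{d_1,d_2}\frac{\mu(d_1)\mu(d_2)}{d_1d_2}=\prod_{p\mid(q,r)}\Big(1-\frac1p\Big)\prod_{p\mid q,\ p\nmid r}\Big(1-\frac2p\Big)=\mathfrak s(r).$$
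Let $\mathcal E$ be the sum over $b$ of the terms $j\ne0$. We bound it in two ways.

First, $\Theta_b\lessapprox N^{-3/2}$. There are $\lessapprox N/d_1$ choices of $m_1$, and each determines $bm_2$. By the divisor bound, the left side of (2.5), summed over $b$, is $\lessapprox N^{-1/2}/d_1$. The terms $j=0$ satisfy the same bound. Hence $\mathcal E\lessapprox N^{-1/2}/d_1$.

Second, $f^{(i)}\lessapprox N^{-1/2-i}$ for $i\le3$, so
$$|\hat\Theta_b(\xi)|+b\,|\partial_b\hat\Theta_b(\xi)|\lessapprox N^{-1/2}(1+N|\xi|)^{-2}.$$
Weil's bound and completion give, for any interval $\mathcal I$,
$$\sum_{x\in\mathcal I,\ (x,c)=1}e(n\bar x/c)\ll c^{1/2+\varepsilon}(n,c)^{1/2}(1+|\mathcal I|/c).$$
The range of $b$ has length $\lessapprox c$, and $(r,c)=(r,a)$. Take the fixed factor $h_2/(h_2,l)$ out of $b$, remove the condition $(b,q)=1$ by Möbius inversion, and sum by parts. This gives
$$\mathcal E\lessapprox\frac{c^{1/2}(a,r)^{1/2}}{N^{1/2}\,cd_2}\sum_{j\ne0}\frac{(j,c)^{1/2}}{(1+N|j|/cd_2)^2}\lessapprox\frac{c^{1/2}(a,r)^{1/2}}{N^{3/2}}\lessapprox\frac{d_1^{1/2}(a,r)^{1/2}}N.$$

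Use the first bound when $d_1>N^{1/3}$ and the second otherwise. There are $\lessapprox1$ pairs $d_1,d_2$, so (2.4) follows. ∎

### 2.2. Asymptotic formulae

For $m\in\{1,2\}$, $y\le q$, and $z\in\mathbb C^{2m}$ with $|z_i|\le\frac1{10}$, put
$$F_{p,z}=\prod_{i=1}^m\Big(1-\frac{X(p)}{p^{1/2+z_i}}\Big)^{-1}\Big(1-\frac{\overline{X(p)}}{p^{1/2+z_{m+i}}}\Big)^{-1},\qquad\Pi_z=\prod_{p\le y}\frac{F_{p,z}}{\mathbb E_XF_{p,z}}.$$
Let $\zeta_q$ be $\zeta$ without its Euler factors at $p\mid q$. For $m=1$, $\mathbb E_XF_{p,z}$ is the Euler factor at $p$ of $\zeta_q(1+z_1+z_2)$. For $m=2$, by Ramanujan's identity, it is the Euler factor of
$$\mathcal Z(z)=\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta_q(1+z_i+z_j)}{\zeta_q(2+z_1+z_2+z_3+z_4)}.$$

The next statement repackages known formulae. The case $m=2$ is used only for Theorem 2(c).

**Proposition 4.** Let $m\in\{1,2\}$. There is a complex measure $\lambda$ on $\{z:|z_i|\le4/\log q\}$, of total variation $O(e^{m^2\sigma^2})$ and total mass $(\mathfrak c_m+o(1))e^{m^2\sigma^2}$, with the following property. If $T$ has height at most $q^\delta$ and involves only primes $p\le y$, then
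$$\mathbb E_\chi\big[|L|^{2m}|T|^2\big]=\int\mathbb E_X\big[\Pi_z|T|^2\big]\,d\lambda(z)+O(q^{-\delta}\mathbb E_X|T|^2).$$

*Proof for $m=1$.* We use the twisted second moment (cf. [IS])
$$\mathbb E_\chi\big[|L|^2\chi(h_1/h_2)\big]=\frac{\varphi(q)}{q\sqrt{h_1h_2}}\Big(\log\frac q{h_1h_2}+\theta_q\Big)+O(h_1h_2\,q^{-1/5}),$$
where $\theta_q\ll\log\log q$ is independent of $h_1,h_2$. To verify it, start from
$$|L|^2=2\sum_{n_1,n_2}\frac{\chi(n_1)\bar\chi(n_2)}{\sqrt{n_1n_2}}\cdot\frac1{2\pi i}\int_{(1)}\frac{\Gamma(\frac14+\frac s2)^2}{\Gamma(\frac14)^2}\Big(\frac q{\pi n_1n_2}\Big)^s\frac{ds}s.$$
The terms with $h_1n_1=h_2n_2$ give the main term, on moving the contour to $\Re s=-\frac14$. The other terms contribute $O(h_1h_2q^{-1/2+\varepsilon})$, by (2.1) and the estimate
$$\sum_{\substack{a\ne b,\ ab\le Y\\ a\equiv\pm b\ (d)}}(ab)^{-1/2}\ll\frac{\sqrt Y\log 2Y}d.$$

If $h_1h_2$ has no prime factor above $y$, then $\mathbb E_X[\Pi_{(s,s)}X(h_1/h_2)]=(h_1h_2)^{-1/2-s}$. So we may take
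$$d\lambda=\frac{\varphi(q)}q\,(qe^{\theta_q})^s\frac{ds}{2\pi i\,s^2}$$
on the circle $z=(s,s)$, $|s|=1/\log q$.

*Proof for $m=2$.* Let $\xi(x)=(q/\pi)^{-x}\Gamma(\frac14-\frac x2)/\Gamma(\frac14+\frac x2)$. Let $B_h(z)$ be multiplicative in $h$, with
$$B_{p^n}(z)=p^{-nz_3}+\frac{(1-p^{-1-z_1-z_3})(1-p^{-1-z_2-z_3})}{1-p^{-2-z_1-z_2-z_3-z_4}}\sum_{i=1}^np^{-(n-i)z_3-iz_4}.$$
Theorem 1.1 of [GWZ], at zero shifts, states that
$$\frac2{\varphi^*(q)}\sum_{\chi\in\mathcal F}|L|^4\chi(h_1/h_2)=\mathfrak M(0)+O\big(q^{-1/20+\varepsilon}(h_1+h_2)^{3/10}\big),$$
where
$$\mathfrak M(x)=\sum_{\{i,j\}}\frac{\xi(x_1)\xi(x_2)}{\xi(x_i)\xi(x_j)}\,\mathcal Z(z)\,\frac{B_{h_1}(z)\,B_{h_2}(z_3,z_4,z_1,z_2)}{\sqrt{h_1h_2}}.$$
The sum is over the six two-element subsets of $\{1,2,3,4\}$, and $z=(x_i,x_j,-x_{i'},-x_{j'})$, where $\{i',j'\}$ is the complementary subset.

Put $I_n=\mathbb E_X[F_{p,z}X(p)^n]$. Cauchy's formula gives
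$$I_n-p^{-1/2-z_3}I_{n-1}=\frac{p^{-n(1/2+z_4)}}{(1-p^{-1-z_1-z_4})(1-p^{-1-z_2-z_4})},$$
so $I_n/I_0=p^{-n/2}B_{p^n}(z)$. The last fraction in $\mathfrak M$ is therefore $\mathbb E_X[\Pi_zX(h_1/h_2)]$.

The function $\mathfrak M(x)/(\xi(x_1)\xi(x_2))$ is symmetric and has at most simple poles along $x_i=x_j$, so it is holomorphic near $0$. Hence $\mathfrak M(0)$ is the mean of $\mathfrak M$ over the torus $|x_j|=j/\log q$. This defines $\lambda$, once we absorb the factor $\varphi^*(q)/(2|\mathcal F|)\sim 1$.

On the torus, $\xi(x_j)\sim q^{-x_j}$ and $\zeta_q(1+x_i-x_j)\sim\varphi(q)/(q(x_i-x_j))$. This bounds the total variation. The total mass is the main term for $h_1=h_2=1$. That is the usual fourth moment main term [S07], namely $(1+o(1))e^{4\sigma^2}/(12\zeta_q(2))\sim\mathfrak c_2e^{4\sigma^2}$. ∎

## 3. The model and polynomial approximation

Fix $A\ge3$. From now on constants may depend on $A$, and any other dependence is shown by a subscript.

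### 3.1. Blocks of primes

Put $y_i=q^{e^{-i}}$. *Block $i$* consists of the primes in $(y_{i+1},y_i]$. The sum of their reciprocals is $O(1)$. For $j\ge1$ define
$$S_j=\Re\sum_{p\le y_j}\frac{X(p)}{\sqrt p},\qquad\sigma_j^2=\sum_{p\le y_j}\frac1p=\sigma^2+O(j),$$
$$R_j=\Re\sum_{p\le y_j}\Big(\frac{(\omega_j(p)-1)X(p)}{\sqrt p}+\frac{\omega_j(p^2)X(p)^2}{2p}\Big),\qquad\omega_j(n)=n^{-1/\log y_j}\max\Big(0,1-\frac{\log n}{\log y_j}\Big).$$

The sums $R_j$ matter only under GRH. In that case Soundararajan's inequality [S09], in the form for primitive characters given in [Mu, §2], states that for $2\le x\le q$,
$$Z\le\Re\sum_{2\le n\le x}\frac{\chi(n)\Lambda(n)}{n^{1/2+1/\log x}\log n}\,\frac{\log(x/n)}{\log x}+O\Big(\frac{\log q}{\log x}\Big).$$
Taking $x=y_j$ gives
$$Z\le S_j+R_j+O(e^j).\tag{3.1}$$
If $y_j<2$, then (3.1) follows from the trivial bound $|L|\ll q$.

Let $Y_i=S_i-S_{i+1}$, and for $j\le i$ let $R_{j,i}$ be the part of $R_j$ coming from block $i$. Put
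$$\mathcal Y_i=\{Y_i,R_{1,i},\dots,R_{i,i}\},\qquad n_i=\lfloor\delta e^i/4\rfloor,\qquad Q_i=\sum_{Y\in\mathcal Y_i}\big(e^{-2i/3}Y\big)^{2n_i}.$$
Then $Q_i$ is a sum of squares of real polynomials of height at most $q^{\delta/2}$, and it depends only on block $i$.

Let $J_0$ be a large constant. Define
$$G_j=\{Q_i\le1\text{ for all }i\ge j\}\quad(j\ge J_0),\qquad\mathcal B_j=G_j\setminus G_{j-1}\quad(j>J_0).$$
Only finitely many blocks are nonempty. So for each $J\ge J_0$, the events $G_J$ and $\mathcal B_j$ $(j>J)$ partition $\mathcal F$.

### 3.2. Tilted models

A *weight* is a product $w=\prod_{p\le q}w_p(X(p))$ of positive functions with
$$\log w_p(x)=\Re\Big(\frac{2a_px}{\sqrt p}+\frac{b_px^2}p\Big)+O(p^{-3/2}),\qquad a_p,b_p\ll1.$$
For every weight used below, these implied constants depend only on $A$. Write $\mathbb E_w[\,\cdot\,]=\mathbb E_X[w\,\cdot\,]/\mathbb E_Xw$. The $X(p)$ remain independent under $\mathbb P_w$.

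Taylor expansion at each prime gives
$$\mathbb E_Xw\asymp\exp\sum_{p\le q}\frac{|a_p|^2}p,\qquad\mathbb E_wS_j=\sum_{p\le y_j}\frac{\Re a_p}p+O(1),\qquad\operatorname{Var}_wS_j=\frac{\sigma_j^2}2+O(1).\tag{3.2}$$
The third absolute central moments of the summands of $S_j$ add up to $O(1)$. By the Berry–Esseen theorem:

> **(BE)** If $\sigma_j$ is large, the distribution function of $S_j$ under $\mathbb P_w$ is within $O(\sigma_j^{-3})$ of the normal one with the same mean and variance.

In particular, for every $j$,
$$\sup_s\mathbb P_w(s\le S_j\le s+1)\ll\frac1{1+\sigma_j}\ll\frac{\sqrt j}\sigma.\tag{3.3}$$

Suppose $a_p=m\in\{0,1,2\}$ for all $p\le y_j$. The derivative in $k$ of $\log\mathbb E_we^{2kS_j}$ is twice the mean of $S_j$ under the weight $we^{2kS_j}$. So for bounded real $k$, (3.2) gives
$$\mathbb E_we^{2kS_j}=\exp\big(((m+k)^2-m^2)\sigma^2+O(j|k|)\big).\tag{3.4}$$

Finally, each $Y\in\mathcal Y_i$ has mean $O(1)$ under any $\mathbb P_w$. Hoeffding's inequality therefore gives, for $n\ge1$ and $i\ge J_0$,
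$$\mathbb E_w|Y|^n\le(Cn)^{n/2},\qquad\mathbb E_we^{t|Y|}\ll_t1,\qquad\mathbb E_wQ_i^2\le\exp(-c\,ie^i).\tag{3.5}$$
The last bound follows from the first, since $n_ie^{-4i/3}\le e^{-i/3}$.

### 3.3. Approximation with relative error

Let
$$g(x)=c_0\,\frac{x-\sin x}{x^3}=\frac{c_0}2\int_0^1(1-t)^2\cos(xt)\,dt,$$
with $c_0>0$ chosen so that $\int g^2=1$. Then $g$ is even and entire, and $g(x)\asymp(1+x^2)^{-1}$ on $\mathbb R$. Two integrations by parts give $g^{(n)}(x)\ll n^2(1+x^2)^{-1}$ for $n\ge1$. By Leibniz's rule there is $B=B(A)$ such that, for $|k|\le A+2$ and $v\in\mathbb R$,
$$\phi(x)=e^{kx}g(x-v)\qquad\text{satisfies}\qquad|\phi^{(n)}|\le B^n\phi\quad(n\ge0).\tag{3.6}$$

**Lemma 5.** Let $\phi$ be as in (3.6), let $0\le u\le A+1$ and $j\ge J_0$, and put $\Phi=\phi(S_j)e^{uR_j}$. There is a real polynomial $T$ of height at most $q^{\delta/2}$, involving only primes $p\le y_j$, such that for every weight $w$:

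1. $T=(1+O(e^{-j}))\Phi$ on $G_j$;
2. $\mathbb E_wT^2=(1+O(e^{-j}))\,\mathbb E_w\Phi^2$;
3. $\mathbb E_w[T^2Q_i]\ll e^{-i}\,\mathbb E_w\Phi^2$ for all $i\ge j$.

*Proof.* Let $\mathcal D_i=Y_i\frac d{dx}+uR_{j,i}$. For fixed values of the $X(p)$ these operators commute, and Taylor's theorem gives $\Phi=(\prod_{i\ge j}e^{\mathcal D_i}\phi)(0)$. Set $E_\ell(z)=\sum_{n<\ell}z^n/n!$ and $\ell_i=\lceil e^{3i/4}\rceil$, and define
$$T=\Big(\prod_{i\ge j}E_{\ell_i}(\mathcal D_i)\,\phi\Big)(0).$$
Its height is at most $\prod_{i\ge j}y_i^{2\ell_i}\le q^{\delta/2}$.

We have
$$E_\ell(z)e^{-z}-1=-\int_0^z\frac{t^{\ell-1}e^{-t}}{(\ell-1)!}\,dt,$$
and the Taylor coefficients of this function are majorised by those of $z^\ell e^z/\ell!$. Put
$$U_i=B|Y_i|+u|R_{j,i}|,\qquad\epsilon_i=U_i^{\ell_i}e^{U_i}/\ell_i!.$$
Write $E_{\ell_i}(\mathcal D_i)=(E_{\ell_i}(\mathcal D_i)e^{-\mathcal D_i})\,e^{\mathcal D_i}$ and expand the first factor. By (3.6) all the series converge absolutely, and at every point
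$$|T-\Phi|\le\Phi\Big(\prod_{i\ge j}(1+\epsilon_i)-1\Big).\tag{3.7}$$
On $G_j$ we have $U_i\ll e^{2i/3}$, so $\epsilon_i\le e^{-i}$ if $J_0$ is large. This proves (1).

Let $\|\cdot\|$ be the norm of $L^2(\mathbb P_w)$. Let $\Phi_i$ be $\Phi$ with the terms of block $i$ deleted from $S_j$ and $R_j$. By (3.6), $e^{-U_i}\le\Phi/\Phi_i\le e^{U_i}$. Suppose $\psi$ depends only on block $i$, and $\Xi$ only on the other blocks. By independence and the inequality $\|e^{U_i}\|\,\|e^{-U_i}\|\ge1$,
$$\|\Phi\psi\Xi\|\le\|e^{U_i}\psi\|\,\|\Phi_i\Xi\|\le\|e^{U_i}\psi\|\,\|e^{U_i}\|\,\|\Phi\Xi\|.\tag{3.8}$$
By (3.5) and Cauchy–Schwarz, $\|e^{U_i}\psi\|\,\|e^{U_i}\|\le e^{-i}$ in each of two cases:

- $\psi=\epsilon_i$, where the product is $\ll(C/\ell_i)^{\ell_i/2}$;
- $\psi=(1+\epsilon_i)Q_i^{1/2}$, where we use $\epsilon_i\le e^{2U_i}$.

Expand the product in (3.7) and apply (3.8) one block at a time. This gives
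$$\|T-\Phi\|\le\Big(\prod_{i\ge j}(1+e^{-i})-1\Big)\|\Phi\|\ll e^{-j}\|\Phi\|,$$
which proves (2). The same expansion, using the second choice of $\psi$ in block $i$, gives $\|TQ_i^{1/2}\|\ll e^{-i}\|\Phi\|$. This proves (3). ∎

## 4. Upper bounds

Put $\beta(G_j)=\exp(Ce^j)$, with $C$ a large constant, and $\beta(\mathcal B_j)=e^{-j}$.

**Proposition 6.** Let $u=2$, or assume GRH and let $0<u\le A+1$. For $\mathcal A\in\{G_j,\mathcal B_j\}$, $|\kappa|\le A$, and all real $s,x$,
$$\mathbb P_\chi(\mathcal A,\ s\le S_j<s+1,\ Z\ge x)\ll\beta(\mathcal A)\,\frac{e^{\kappa^2\sigma^2-2\kappa s}}\sigma\,\min\big(1,e^{-2u(x-s)}\big).$$

*Proof.* By Markov's inequality it suffices to prove
$$e^{2\kappa s}\,\mathbb E_\chi\big[|L|^{2u}e^{-2uS_j}\mathbf 1_{\mathcal A}\mathbf 1_{s\le S_j<s+1}\big]\ll\beta(\mathcal A)\,e^{\kappa^2\sigma^2}/\sigma,\tag{4.1}$$
both for the given $u$ and for $u=0$ (with $|L|^0=1$).

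Put $Q=1$ if $\mathcal A=G_j$, and $Q=Q_{j-1}$ if $\mathcal A=\mathcal B_j$. Then $\mathbf 1_{\mathcal A}\le\mathbf 1_{G_j}Q$. Under every $\mathbb P_w$, the variable $Q$ is independent of the primes $p\le y_j$. By (3.5),
$$\exp(O(e^j))\,\mathbb E_wQ\ll\beta(\mathcal A).\tag{4.2}$$

*The case $u=0$, and any $u$ under GRH.* Apply Lemma 5 to $\Phi=e^{\kappa S_j+uR_j}g(S_j-s)$. By (2.2), and by (3.1) when $u>0$, the left side of (4.1) is
$$\ll\exp(O(e^j))\,\mathbb E_\chi[T^2Q]\ll\exp(O(e^j))\,\mathbb E_X[\Phi^2]\,\mathbb E_XQ.$$
Since $1-\omega_j(p)\ll\log p/\log y_j$, the weight $e^{2\kappa S_j+2uR_j}$ satisfies $\sum_{p\le q}|a_p-\kappa|/p\ll j$. So (3.2) and (3.3) give $\mathbb E_X\Phi^2\ll e^{\kappa^2\sigma^2+O(j)}/\sigma$. Now (4.2) gives (4.1).

*The case $u=2$ without GRH.* Apply Lemma 5 to $\Phi=e^{(\kappa-2)S_j}g(S_j-s)$. The left side of (4.1) is $\ll\mathbb E_\chi[|L|^4T^2Q]$, and we apply Proposition 3 to each square in $T^2Q$.

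The function $w=|\zeta_X(t)|^4$ is a weight with $a_p=2p^{-it/\log q}$. The coefficients $a_p'$ of the weight $we^{2(\kappa-2)S_j}$ satisfy
$$\sum_{p\le q}\frac{|a'_p-\kappa|}p\ll j+\sum_{p\le q}\frac1p\min\Big(1,\frac{|t|\log p}{\log q}\Big)\ll j+\log(2+|t|).$$
By Lemma 5(2), (3.2) and (3.3),
$$\mathbb E_X[wT^2Q]\ll(2+|t|)^{O(1)}\,\frac{e^{\kappa^2\sigma^2+O(j)}}\sigma\,\mathbb E_wQ.$$
The error term in Proposition 3 is $\ll q^{-\delta}(\log q)^{O(1)}\mathbb E_XQ$. Taking $M$ large and using (4.2) gives (4.1). ∎

### Proof of Theorem 1(a) and (c)

Take $u=2$ in case (a) and $u=A+1$ in case (c). Put $\kappa=\max(V/\sigma^2,1/\sigma)$. Then
$$\frac{e^{\kappa^2\sigma^2-2\kappa V}}\sigma\asymp\gamma(V),\qquad\Psi(V)\asymp\frac{\gamma(V)}\kappa.\tag{4.3}$$
Sum Proposition 6, with $x=V$, over $s\in V+\mathbb Z$:
$$\mathbb P_\chi(\mathcal A,\ Z>V)\ll\beta(\mathcal A)\gamma(V)\Big(\sum_{n\ge0}e^{-2\kappa n}+\sum_{n\ge1}e^{-2(u-\kappa)n}\Big)\ll\frac{\beta(\mathcal A)\Psi(V)}{u-\kappa}.\tag{4.4}$$
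Summing over the partition $G_{J_0}$, $\mathcal B_j$ $(j>J_0)$ proves both statements. ∎

For later use, (4.4) also gives, for each $J\ge J_0$,
$$\mathbb P_\chi(G_J^c,\ Z>V)\ll\frac{e^{-J}\,\Psi(V)}{u-\kappa}.\tag{4.5}$$

In the rest of the paper $J\ge J_0$ is fixed, $G=G_J$, $S=S_J$, and $q$ is large in terms of $J$. Terms $o(1)$ may depend on $J$. Implied constants do not, unless marked.

### Proof of Theorem 2(a)

Keep $\kappa$ as above. Now $\kappa\to0$, so $\gamma(V)=o(\Psi(V))$. By (4.5) and the terms $s<V$ of (4.4),
$$\mathbb P_\chi(Z>V)\le\mathbb P_\chi(G,\ S\ge V)+\big(O(e^{-J})+o(1)\big)\Psi(V).$$
Let
$$h(x)=\int_{V-J}^\infty e^{2\kappa(x-v)}g(x-v)^2\,dv.$$
Since $g$ is even, $h(x)\ge\int_{-J}^Jg^2=1-O(J^{-3})$ for $x\ge V$. Apply Lemma 5(1), (2.2) and Lemma 5(2) for each $v$, and integrate. This gives
$$\mathbb P_\chi(G,\ S\ge V)\le\big(1+O(J^{-3})+o(1)\big)\,\mathbb E_Xh(S).$$

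By Fubini's theorem, $\mathbb E_Xh(S)=e^{2\kappa J}\int g(t)^2P(V-J+t)\,dt$, where, with $w=e^{2\kappa S}$,
$$P(x)=e^{2\kappa(x-V)}\,\mathbb P_X(S\ge x)=\mathbb E_X\big[e^{2\kappa(S-V)}\big]\cdot\mathbb E_w\big[e^{-2\kappa(S-x)}\mathbf 1_{S\ge x}\big].$$
The first factor is $\sim e^{\kappa^2\sigma^2-2\kappa V}$ by (3.4). The second is $\ll1/(\kappa\sigma)$ by (3.3). Hence $P(x)\ll\Psi(V)$ for all $x$.

The function inside $\mathbb E_w$ has total variation $2$. By (3.2) and (BE), replacing the law of $S$ by the normal law of mean $\kappa\sigma^2$ and variance $\sigma^2/2$ changes the second factor by $O_J(1/\sigma)$. Thus
$$P(x)=(1+o(1))\,e^{2\kappa(x-V)}\Psi(x)+O_J(\gamma(V)),$$
which is $\sim\Psi(V)$ whenever $x-V$ is fixed. Dominated convergence gives $\mathbb E_Xh(S)\sim\Psi(V)$. So $\limsup\rho_q(V)\le1+O(J^{-3})$, and $J$ is arbitrary. ∎

## 5. A weighted local limit theorem

Let $m=1$, or assume GRH and let $m=2$. Let $|V|\le A\sigma^2$, and now put $\kappa=V/\sigma^2$ and $k=\kappa-m$. Define a positive measure $\nu$ on $\mathcal F$ by
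$$\nu(\,\cdot\,)=\frac1{\gamma(V)}\,\mathbb E_\chi\big[\mathbf 1_G\,e^{2m(Z-V)+2k(S-V)}\,\cdot\,\big].$$
It gives no mass to $\{L=0\}$. Proposition 6 with $u=m+1$ shows that, for all real $s,x$,
$$\nu(s\le S<s+1,\ x\le Z<x+1)\ll_Je^{2m(x-s)}\min\big(1,e^{-2(m+1)(x-s)}\big)\le e^{-2|x-s|}.\tag{5.1}$$

**Proposition 7.** Uniformly for $|V|\le A\sigma^2$ and $|v-V|\le\sqrt\sigma$,
$$\nu\big(g(S-v)^2\big)=\big(\mathfrak c_m+O(e^{-J})+o(1)\big)\,e^{O(J|k|)}.$$

*Proof.* Let $\Phi=e^{kS}g(S-v)$, and let $T$ be the polynomial of Lemma 5. By the definition of $\nu$,
$$\nu\big(g(S-v)^2\big)=\sqrt\pi\,\sigma\,e^{-\kappa^2\sigma^2}\,\mathbb E_\chi\big[\mathbf 1_G|L|^{2m}\Phi^2\big].\tag{5.2}$$
Take $y=y_J$ in §2.2, and put $\mathcal M=\mathbb E_X[\Pi_0\Phi^2]$.

*Evaluation of $\mathcal M$.* The function $\Pi_0$ is a weight with $a_p=m$ for $p\le y$, divided by its mean. Under the tilt by $\Pi_0e^{2kS}$, the sum $S$ has mean $V+O(J)$ and variance $\sigma^2/2+O(J)$. The function $g^2$ has bounded variation and integral $1$. So (BE) shows that the tilted mean of $g(S-v)^2$ is $\sim1/(\sqrt\pi\sigma)$. By (3.4),
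$$\mathcal M\sim\frac{\mathbb E_X[\Pi_0e^{2kS}]}{\sqrt\pi\,\sigma}=\frac{e^{(\kappa^2-m^2)\sigma^2+O(J|k|)}}{\sqrt\pi\,\sigma}.\tag{5.3}$$
By (3.2) we also have $\mathcal M\asymp e^{(\kappa^2-m^2)\sigma_J^2}/\sigma$, with constants independent of $J$.

*Removing the shifts.* Suppose $|z_i|\le1/\log y$ for all $i$. Then $\prod_{p\le y}|F_{p,z}|$ is a weight with $a_p=m+O(\log p/\log y)$ for $p\le y$. The explicit Euler factors in §2.2 give $\prod_{p\le y}|\mathbb E_XF_{p,z}|\asymp e^{m^2\sigma_J^2}$. So (3.2) and (3.3) give $\mathbb E_X[|\Pi_z|\Phi^2]\ll\mathcal M$. By Lemma 5,
$$\mathbb E_X\big[|\Pi_z|T^2\big]\ll\mathcal M,\qquad\mathbb E_X\big[|\Pi_z|T^2Q_i\big]\ll e^{-i}\mathcal M\quad(i\ge J).\tag{5.4}$$

Let $z$ lie in the support of $\lambda$. The function $\tau\mapsto\mathbb E_X[\Pi_{\tau z}T^2]$ is holomorphic and $O(\mathcal M)$ on $|\tau|\le e^J/4$. Schwarz's lemma and Lemma 5(2) give
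$$\mathbb E_X[\Pi_zT^2]=\mathbb E_X[\Pi_0T^2]+O(e^{-J}\mathcal M)=(1+O(e^{-J}))\mathcal M.$$

*Return to characters.* Apply Proposition 4 to $T^2$ and to each square in $T^2Q_i$, using (5.4) for the latter. The error terms are negligible, because $\mathbb E_X\Phi^2$ and $1/\mathcal M$ are at most $(\log q)^{O(1)}$. We obtain
$$\mathbb E_\chi\big[|L|^{2m}T^2\big]=\big(\mathfrak c_m+O(e^{-J})+o(1)\big)e^{m^2\sigma^2}\mathcal M,\qquad\mathbb E_\chi\big[|L|^{2m}T^2Q_i\big]\ll e^{-i}e^{m^2\sigma^2}\mathcal M.$$
Since $\mathbf 1_{G^c}\le\sum_{i\ge J}Q_i$, the first formula remains true with $\mathbf 1_G$ inserted. By Lemma 5(1), it then remains true with $\Phi$ in place of $T$. Combining this with (5.2) and (5.3) proves the proposition. ∎

### Proof of Theorem 1(b)

Take $m=1$ and fix $J$ large in terms of $A$. Proposition 7 gives $\nu(g(S-V)^2)\gg1$.

By (5.1) and $g(x)^2\ll(1+|x|)^{-4}$, the characters with $|S-V|>C$ or $|Z-V|>C$ contribute $O(C^{-3})$ to this quantity. For a large constant $C$ it follows that
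$$\nu(|S-V|\le C,\ |Z-V|\le C)\gg1.$$
On this set the density of $\nu$ with respect to $\mathbb P_\chi$ is $\ll1/\gamma(V)$. Hence $\mathbb P_\chi(|Z-V|\le C)\gg\gamma(V)$ for all $|V|\le A\sigma^2$.

Now let $0\le V\le A\sigma^2$ and $\kappa'=\max(V/\sigma^2,1/\sigma)$. Apply the last bound, with $A+1$ in place of $A$, at the points $V+3Cn$ for $1\le n\le\lceil1/\kappa'\rceil$. The corresponding intervals are disjoint and lie in $(V,\infty)$, and $\gamma(V+3Cn)\gg\gamma(V)$. By (4.3),
$$\mathbb P_\chi(Z>V)\gg\gamma(V)/\kappa'\asymp\Psi(V).\qquad∎$$

### Proof of Theorem 2(b) and (c)

Take $m=1$ for (b) and $m=2$ for (c), so that $k\to0$. Fix $J$, then fix $H_0\ge1$, and put $\Omega=(V,V+H_0]$. Terms $o(1)$ may now also depend on $H_0$.

Let $h(x)=\int_\Omega g(x-v)^2\,dv$. Integrating Proposition 7 over $\Omega$ gives
$$\nu(h(S))=\big(\mathfrak c_m+O(e^{-J})+o(1)\big)H_0.$$
We have $|h(x)-\mathbf 1_\Omega(x)|\ll(1+\operatorname{dist}(x,\partial\Omega))^{-3}$. So (5.1) gives $\nu(h(S))=\nu(S\in\Omega)+O_J(1)$.

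If exactly one of $S,Z$ lies in $\Omega$, then an endpoint of $\Omega$ lies between them. By (5.1), this event has $\nu$-measure $O_J(1)$. Therefore
$$\nu(Z\in\Omega)=\big(\mathfrak c_m+O(e^{-J})+o(1)\big)H_0+O_J(1).$$
Since $k\to0$, (5.1) also gives
$$\nu\big(\mathbf 1_\Omega(Z)\,|e^{-2k(S-V)}-1|\big)=o(1).$$
So the factor $e^{2k(S-V)}$ may be dropped from $\nu(Z\in\Omega)$.

Uniformly for $V\le v\le V+H_0$, we have
$$\Psi(v)\sim\frac{\gamma(V)}{2m}\,e^{-2m(v-V)}.\tag{5.5}$$
Apply (4.5) on each unit subinterval of $\Omega$. This shows that dropping $\mathbf 1_G$ costs $O(e^{-J}H_0)$. Thus
$$\frac1{\gamma(V)}\,\mathbb E_\chi\big[e^{2m(Z-V)}\mathbf 1_\Omega(Z)\big]=\big(\mathfrak c_m+O(e^{-J})+o(1)\big)H_0+O_J(1).$$

By Fubini's theorem,
$$\int_\Omega2m\,e^{2m(v-V)}\,\mathbb P_\chi(Z>v)\,dv=\mathbb E_\chi\big[e^{2m(Z-V)}\mathbf 1_\Omega(Z)\big]+e^{2mH_0}\,\mathbb P_\chi(Z>V+H_0)-\mathbb P_\chi(Z>V).$$
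The last two terms are $O(\gamma(V))$, by Theorem 1 and (5.5). Dividing by $H_0\gamma(V)$ and using (5.5) again, we obtain
$$\frac1{H_0}\int_V^{V+H_0}\rho_q(v)\,dv=\mathfrak c_m+O(e^{-J})+O_J(1/H_0)+o(1).$$

Since $H=o(\sigma^2)$, this holds uniformly when $V$ is replaced by any point of $[V,V+H]$. Cut that interval into pieces of length $H_0$ and one shorter piece, on which $\rho_q\ll1$. Then
$$\frac1H\int_V^{V+H}\rho_q(v)\,dv=\mathfrak c_m+O(e^{-J})+O_J(1/H_0)+O(H_0/H)+o(1).$$
Let $q\to\infty$, then $H_0\to\infty$, and finally $J\to\infty$. ∎

## References

[AB] L.-P. Arguin and E. Bailey, *Large deviation estimates of Selberg's central limit theorem and applications*, IMRN 2023, 20574–20612.

[ABRa] L.-P. Arguin, P. Bourgade and M. Radziwiłł, *The Fyodorov–Hiary–Keating conjecture I*, arXiv:2007.00988.

[ABRo] L.-P. Arguin, E. Bailey and A. Roberts, *Conditional upper bounds for large deviations and moments of the Riemann zeta function*, arXiv:2604.25579.

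[AC25] L.-P. Arguin and N. Creighton, *Upper bounds on large deviations of Dirichlet $L$-functions in the $q$-aspect*, J. Number Theory 273 (2025), 96–158.

[AC26] L.-P. Arguin and N. Creighton, *Lower bounds for the large deviations and moments of the Riemann zeta function on the critical line*, arXiv:2603.01711.

[BELP] H. M. Bui, N. Evans, S. Lester and K. Pratt, *Weighted central limit theorems for central values of $L$-functions*, J. Eur. Math. Soc. 27 (2025), 2477–2529.

[F] A. Fazzari, *A weighted central limit theorem for $\log|\zeta(1/2+it)|$*, Mathematika 67 (2021).

[GWZ] P. Gao, X. Wu and L. Zhao, *The mollified fourth moment of Dirichlet $L$-functions*, arXiv:2509.24690.

[Ha] A. J. Harper, *Sharp conditional bounds for moments of the Riemann zeta function*, arXiv:1305.4618.

[HRS] W. Heap, M. Radziwiłł and K. Soundararajan, *Sharp upper bounds for fractional moments of the Riemann zeta function*, Q. J. Math. 70 (2019), 1387–1396.

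[Hu] S. D. Hughes, *Sharp tails for arguments of Dirichlet $L$-functions*, arXiv:2611.29424.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[IS] H. Iwaniec and P. Sarnak, *Dirichlet $L$-functions at the central point*, in Number Theory in Progress, vol. 2 (1999), 941–952.

[Mu] M. Munsch, *Shifted moments of $L$-functions and moments of theta functions*, Mathematika 63 (2017); arXiv:1512.00918.

[R] M. Radziwiłł, *Large deviations in Selberg's central limit theorem*, arXiv:1108.5092.

[RS] M. Radziwiłł and K. Soundararajan, *Moments and distribution of central $L$-values of quadratic twists of elliptic curves*, Invent. Math. 202 (2015), 1029–1068.

[S07] K. Soundararajan, *The fourth moment of Dirichlet $L$-functions*, Clay Math. Proc. 7 (2007), 239–246.

[S09] K. Soundararajan, *Moments of the Riemann zeta function*, Ann. of Math. 170 (2009), 981–993.
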